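\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\im}{Im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\so}{\mathfrak{g}}
\newcommand{\st}{\;|\;}
\newcommand{\ssm}{\smallsetminus}

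\title{Closed hyperbolic manifolds with the same length set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, in every dimension, infinitely many closed hyperbolic manifolds with the same set of lengths of closed geodesics. Their number grows at least exponentially with the volume. We also prove that only finitely many closed hyperbolic manifolds of a given dimension can have the same set of Laplace eigenvalues. Together these results answer a question of Leininger, McReynolds, Neumann and Reid.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{length set} $L(M)$ of a closed hyperbolic manifold $M$ records which numbers occur as lengths of closed geodesics and forgets how often they occur. The \emph{primitive length set} $\PL(M)$ and the \emph{eigenvalue set} $E(M)$ are defined in the same way, using primitive closed geodesics and eigenvalues of the Laplacian. Manifolds with the same length set are called \emph{length equivalent}, and manifolds with the same eigenvalue set are called \emph{eigenvalue equivalent}.

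When multiplicities are kept, there is a well-developed theory. For closed surfaces, lengths and eigenvalues determine each other by a theorem of Huber \cite{huber}, and isospectral families are finite by a theorem of McKean \cite{mckean}. Non-isometric isospectral pairs were found by Vign\'eras \cite{vigneras}, and Sunada \cite{sunada} gave a general method to produce them. With this method Brooks, Gornet and Gustafson \cite{bgg} built families of $g^{c\log g}$ isospectral surfaces of genus $g$. McReynolds \cite{mcreynolds} built families of $v^{c\log v}$ isospectral hyperbolic manifolds of volume at most $v$ in every dimension.

The study of what happens without multiplicities was taken up by Leininger, McReynolds, Neumann and Reid \cite{lmnr}. They showed that neither $\PL(M)$ nor $E(M)$ determines the volume. They also constructed arbitrarily long finite towers of covers along which these sets are constant; the bottom of the tower depends on its length. In the last section of their paper they ask whether there are \emph{infinite} families of pairwise length equivalent, or pairwise eigenvalue equivalent, closed hyperbolic $n$-manifolds.

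Infinite families are known for noncompact manifolds. Schmutz \cite{schmutz} found infinitely many length equivalent surfaces with cusps, and Lakeland \cite{lakeland} did the same for the modular orbifold, for many of its congruence covers and for the Bianchi orbifolds. The mechanism in \cite{lakeland} is that multiplying by powers of a parabolic element produces arithmetic progressions of traces, and this has no counterpart in a cocompact lattice. For surfaces of infinite genus, Fanoni \cite{fanoni} constructed uncountable families with the same length spectrum, multiplicities included.

In this paper we answer both parts of the question. For lengths the answer is positive.

\begin{thmintro}\label{thm:lengths}
Let $n\geq 2$. Every commensurability class of closed arithmetic hyperbolic $n$-manifolds of simplest type contains a manifold $M$ such that:
\begin{enumerate}[(i)]
\item there is an infinite tower of proper finite covers $\dots\to M_2\to M_1\to M_0=M$ with $\PL(M_j)=\PL(M)$, and hence $L(M_j)=L(M)$, for every $j$;
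\item for some $c>0$ and every large $v$, there are at least $e^{cv}$ pairwise non-isometric covers of $M$, all of the same volume at most $v$, with primitive length set $\PL(M)$.
\end{enumerate}
\end{thmintro}

Manifolds of simplest type are defined in Section \ref{sec:arithmetic}. They exist in every dimension and include all arithmetic surfaces. So there is a single length set which is shared, for infinitely many $g$, by $e^{cg}$ closed surfaces of genus $g$. For $n\geq 4$ the exponent in (ii) is optimal up to a factor $\log v$, since the total number of hyperbolic $n$-manifolds of volume at most $v$ is bounded by $e^{Cv\log v}$ (Burger, Gelander, Lubotzky and Mozes \cite{bglm}).

For eigenvalues the answer is negative, even if we ask only for an inclusion.

\begin{thmintro}\label{thm:eigenvalues}
Let $n\geq 2$ and let $E\subset[0,\infty)$ have finitely many elements in each bounded interval. Then, up to isometry, there are only finitely many closed hyperbolic $n$-manifolds $M$ with $E(M)\subset E$. In particular, every family of pairwise eigenvalue equivalent closed hyperbolic $n$-manifolds is finite.
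\end{thmintro}

The two theorems show that Huber's correspondence breaks down without multiplicities: there are infinitely many closed hyperbolic surfaces with the same primitive length set and pairwise distinct eigenvalue sets.

\subsection{Tools for the proofs}
The plan for Theorem \ref{thm:lengths} has features in common with Fanoni's construction \cite{fanoni}. There, one finite group-theoretic configuration is repeated infinitely many times, with an independent choice at each repetition. The resulting surfaces are compared by transplanting geodesics, a technique due to Buser \cite{buser_isospectral}: the closed lifts of a curve correspond to fixed points on a coset space, and these can be found one factor at a time.

The configuration we repeat is the group $\F_q\rtimes\Z/p\Z$ of affine maps of the line, in which every element with nontrivial linear part has a fixed point. We stack the repetitions on top of each other instead of taking their direct product. Given a suitable homomorphism $\chi:\pi_1(M)\to\Z/p\Z$, this yields an infinite tree of finite covers, and every geodesic outside $\ker\chi$ has a closed lift to all of them. Permutation actions of this kind are called \emph{exceptional} in the theory of permutation polynomials; see Fried, Guralnick and Saxl \cite{fgs}.

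The geodesics in $\ker\chi$ need a new argument, as in each proper finite cover some of them have no closed lift. We transplant them inside $M$ itself. If $M$ is a suitable congruence manifold and $\chi$ is defined by reduction modulo the square of a prime, elements of the commensurator move every geodesic to one of the same length outside $\ker\chi$. These elements act locally as in Kneser's neighbor construction \cite{kneser}. The same layer of the congruence filtration, with conjugation by the lattice only, is used in \cite[Section 4]{lmnr}. To obtain many covers we cut $M$ along a totally geodesic hypersurface, following Millson \cite{millson} and Lubotzky \cite{lubotzky}.

Theorem \ref{thm:eigenvalues} is proved by a different method. We show that the distinct eigenvalues below any threshold larger than $(n-1)^2/4$ control the diameter, assuming only a lower bound on the Ricci curvature (Theorem \ref{thm:diameter}). This is an analogue of the classical fact that a connected graph has more distinct eigenvalues than its diameter. The proof uses finite propagation speed, which was applied to relate eigenvalues and distances by Chung, Grigor'yan and Yau \cite{cgy} and by Friedman and Tillich \cite{ft}.

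\section{Preliminaries}

All manifolds are connected, and hyperbolic manifolds are orientable and of curvature $-1$.

\subsection{Hyperbolic geometry}
Let $M=\Hy^n/\Gamma$ be a closed hyperbolic manifold. Every nontrivial $\gamma\in\Gamma$ is loxodromic; we write $\ell(\gamma)$ for its translation length. We call $\gamma$ \emph{primitive} if it is not a proper power in $\Gamma$. Each nontrivial element is a positive power of a primitive one, and if $\gamma$ is primitive, the centralizer in $\Gamma$ of any nontrivial power of $\gamma$ is $\langle\gamma\rangle$. We have
$$\PL(M)=\{\ell(\gamma)\st \gamma\in\Gamma\text{ is primitive}\},$$
and $L(M)$ is the set of positive integer multiples of elements of $\PL(M)$.

\subsection{Arithmetic manifolds}\label{sec:arithmetic}
Let $k\subset\R$ be a totally real number field with ring of integers $\OO$. Let $Q$ be a quadratic form on $k^{n+1}$ of signature $(n,1)$, whose conjugates under the other real embeddings of $k$ are positive definite. We write $\langle\cdot,\cdot\rangle$ for the bilinear form with $\langle x,x\rangle=Q(x)$. We identify $\Hy^n$ with one sheet of $\{Q=-1\}\subset\R^{n+1}$ and $\Isom(\Hy^n)$ with the subgroup of $\Or(Q,\R)$ preserving this sheet. Then
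$$\Lambda:=\Isom(\Hy^n)\cap\GL_{n+1}(\OO)$$
is a lattice, and it is cocompact if and only if $Q$ is anisotropic over $k$ (see \cite[Chapters 5 and 6]{morris}). A hyperbolic manifold is \emph{arithmetic of simplest type} if it is commensurable with some $\Hy^n/\Lambda$. A cocompact example is given by $-\sqrt2x_0^2+x_1^2+\dots+x_n^2$ over $\Q(\sqrt2)$.

A change of basis over $k$ does not affect the commensurability class. We will therefore always assume that, in the standard basis $e_0,\dots,e_n$,
$$Q=a_0x_0^2+\dots+a_nx_n^2,\qquad a_i\in\OO,\qquad a_0<0<a_1,\dots,a_n.$$

\subsection{Spectral geometry}
We denote by $\Delta$ the nonnegative Laplacian and by $(\cdot,\cdot)$ the $L^2$ inner product. We need finite propagation speed in the following form.

\begin{lemma}[Cheeger--Gromov--Taylor \cite{cgt}]\label{lem:propagation}
Let $M$ be a closed Riemannian manifold and $F$ an even entire function with $|F(z)|\leq Ce^{L|\im z|}$ for all $z$. If the supports of $f_1,f_2\in L^2(M)$ are at distance larger than $L$, then $(F(\sqrt\Delta)f_1,f_2)=0$.
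\end{lemma}

Indeed, if $F$ is a Schwartz function on $\R$, the Paley--Wiener theorem writes $F(\sqrt\Delta)$ as a superposition of the operators $\cos(t\sqrt\Delta)$ with $|t|\leq L$. In general, multiply $F(z)$ by $\varphi(\epsilon z)$, where $\varphi$ is an even Schwartz function with compactly supported Fourier transform and $\varphi(0)=1$, and let $\epsilon\to0$.

We will also use two finiteness results.

\begin{thm}[Cheeger \cite{cheeger}]\label{thm:cheeger}
Fix $n$ and $D,v>0$. The closed Riemannian $n$-manifolds with sectional curvatures in $[-1,1]$, diameter at most $D$ and volume at least $v$ have finitely many homeomorphism types, and their injectivity radii have a positive lower bound.
\end{thm}

\begin{thm}[Buser--Courtois \cite{bc}, McKean \cite{mckean}]\label{thm:bc}
For all $g\geq2$ and $\epsilon>0$ there is $m$ such that two closed hyperbolic surfaces of genus $g$ and injectivity radius at least $\epsilon$ are isospectral as soon as their first $m$ eigenvalues, counted with multiplicity, agree. Up to isometry, only finitely many closed hyperbolic surfaces are isospectral to a given one.
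\end{thm}

\section{The base manifold}\label{sec:base}

Fix $n\geq2$ and an anisotropic form $Q$ as in Section \ref{sec:arithmetic}. In this section we construct the manifold $M$ of Theorem \ref{thm:lengths}.

\subsection{Good primes}
We begin with some elements of $\Lambda$. For $1\leq j\leq n$, let $r_j\in\Lambda$ be the reflection changing the sign of $e_j$. The binary form $a_0x_0^2+a_jx_j^2$ is anisotropic, so its group of integral isometries is cocompact in $\Or(1,1)$. Hence there is $t_j\in\Lambda$ which fixes $e_i$ for $i\neq0,j$ and acts on the span of $e_0$ and $e_j$ as a nontrivial element of the identity component of $\Or(1,1)$. The $(0,j)$ and $(j,0)$ entries of $t_j$ are nonzero.

Let $\theta=\sqrt{-a_1a_2}$ and $l=k(\theta)$. Choose a positive integer $N$ with $N\OO_l\subset\OO[\theta]$, and let $l'$ be the ray class field of $l$ modulo $N$. We call a rational prime $p$ \emph{good} if:
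\begin{itemize}
\item it splits completely in $l'$, and
\item it is coprime to $2N$, to the $a_i$, and to the $(0,j)$ and $(j,0)$ entries of each $t_j$.
\end{itemize}
In any number field infinitely many rational primes split completely. Applying this to $l'$, and then to $l'$ with the $p$-th roots of unity adjoined, we find good primes $p$ and $q$ with $q\equiv1\pmod p$. We fix them from now on. The rest of this subsection is written for $p$ and applies equally to $q$.

Choose a prime $\mathfrak P$ of $l$ above $p$ and let $\pp=\mathfrak P\cap k$. We identify both completions $l_{\mathfrak P}$ and $k_\pp$ with $\Q_p$. By class field theory, $\mathfrak P$ has a generator congruent to $1$ modulo $N$, which we can write as $b+b'\theta$ with $b,b'\in\OO$. Its norm $\varpi_\pp=b^2+a_1a_2b'^2$ generates $\pp$. In $\Z_p$, the element $b+b'\theta$ has valuation $1$ and $b-b'\theta$ is a unit.

Let $W$ be the span of $e_1$ and $e_2$, and define $J:W\to W$ by $Je_1=a_1e_2$ and $Je_2=-a_2e_1$. Then $J$ is skew-adjoint and $J^2=-a_1a_2$. Let $s_\pp$ be the identity on $W^\perp$ and
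$$(b+b'J)(b-b'J)^{-1}=\varpi_\pp^{-1}(b+b'J)^2$$
on $W$. This is a rotation of the positive definite plane $W$, so $s_\pp\in\Isom(\Hy^n)$. Both $s_\pp$ and its inverse have entries in $\OO[\varpi_\pp^{-1}]$.

Over $\Z_p$, set $u=\theta e_1+a_1e_2$ and $u'=-\theta e_1+a_1e_2$. These are isotropic eigenvectors of $J$ with eigenvalues $\theta$ and $-\theta$, and $\langle u,u'\rangle=2a_1^2a_2$ is a unit. Together with the $e_i$, $i\neq1,2$, they form a basis of $\Z_p^{n+1}$, and
\begin{equation}\label{eq:s}
s_\pp u=\tau u,\qquad s_\pp u'=\tau^{-1}u',\qquad s_\pp e_i=e_i\quad(i\neq1,2),
\end{equation}
where $\tau=(b+b'\theta)/(b-b'\theta)$ has valuation $1$.

The reduction of $Q$ modulo $\pp$ is a nondegenerate form on $\F_p^{n+1}$. Let $\so$ be the space of endomorphisms of $\F_p^{n+1}$ which are skew-adjoint for this form. The group $\Lambda$ acts on $\so$ by conjugation.

\begin{lemma}\label{lem:irreducible}
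The action of $\Lambda$ on $\so$ is irreducible.
\end{lemma}

\begin{proof}
For $x,y\in\F_p^{n+1}$, let $x\wedge y\in\so$ be the map $z\mapsto\langle y,z\rangle x-\langle x,z\rangle y$. An element $h\in\Lambda$ sends $x\wedge y$ to $hx\wedge hy$, and the $e_i\wedge e_j$ with $i<j$ form a basis of $\so$. The reflection $r_m$ multiplies $e_i\wedge e_j$ by $-1$ if $m\in\{i,j\}$ and fixes it otherwise. So the basis vectors are eigenvectors for pairwise distinct characters of $\langle r_1,\dots,r_n\rangle$. As $p$ is odd, every invariant subspace is spanned by some of them.

Let $i,j\geq1$ be distinct. Then $t_j(e_0\wedge e_i)$ has a nonzero component along $e_j\wedge e_i$, and $t_j(e_j\wedge e_i)$ has a nonzero component along $e_0\wedge e_i$. Hence an invariant subspace contains $e_0\wedge e_i$ if and only if it contains $e_i\wedge e_j$, and by symmetry if and only if it contains $e_0\wedge e_j$. Since $n\geq2$, a nonzero invariant subspace contains the whole basis.
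\end{proof}

The \emph{$\pp$-level} of a nontrivial element $\gamma\in\Or(Q,k)$ is the minimum of the $\pp$-adic valuations of the entries of $\gamma-I$. It is invariant under conjugation by $\GL_{n+1}(\Z_p)$. If $\gamma$ has $\pp$-level $m\geq1$, we can write $\gamma=I+p^mX$, where $X$ has entries in $\Z_p$ and nonzero reduction $\bar X$. Since $\gamma$ is orthogonal,
\begin{equation}\label{eq:skew}
\langle Xx,y\rangle+\langle x,Xy\rangle=-p^m\langle Xx,Xy\rangle
\end{equation}
for all $x$ and $y$. In particular $\bar X\in\so$.

\begin{lemma}\label{lem:lowering}
If $\gamma\in\Or(Q,k)$ has $\pp$-level $m\geq2$, there is $h\in\Lambda$ such that $(s_\pp h)\gamma(s_\pp h)^{-1}$ has $\pp$-level $m-1$.
\end{lemma}

\begin{proof}
Write $\gamma=I+p^mX$. The $Y\in\so$ with $\langle Yu,e_0\rangle=0$ form a proper subspace, since it does not contain $e_0\wedge u'$. By Lemma \ref{lem:irreducible}, after conjugating $\gamma$ by some $h\in\Lambda$ we can assume that $\bar X$ is not in this subspace.

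Consider the matrix of $X$ in the basis used in \eqref{eq:s}. The $e_0$-coordinate of $Xu$ is a unit, and conjugation by $s_\pp$ multiplies this entry by $\tau^{-1}$. The $u'$-coordinate of $Xu$ is $\langle Xu,u\rangle/\langle u,u'\rangle$, which is divisible by $p^m$ by \eqref{eq:skew}. This entry is multiplied by $\tau^{-2}$, so it remains integral. Every other entry is multiplied by $\tau^j$ for some $j\geq-1$. Hence the minimal valuation of an entry of $s_\pp Xs_\pp^{-1}$ is exactly $-1$.
\end{proof}

\subsection{Transplanting geodesics}
Let $\qq$, $\varpi_\qq$ and $s_\qq$ be the objects associated with $q$, and define
$$\Gamma:=\{\gamma\in\Lambda\st\gamma\equiv I \bmod \pp\qq\},\qquad M:=\Hy^n/\Gamma.$$
The group $\Gamma$ is normal and of finite index in $\Lambda$, and its elements have determinant $1$. It is torsion free, because so is the kernel of $\GL_{n+1}(\Z_p)\to\GL_{n+1}(\F_p)$ for odd $p$. Thus $M$ is a closed hyperbolic manifold in the commensurability class defined by $Q$.

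Writing $\gamma\in\Gamma$ as $I+pX$, we get a homomorphism
$$\rho:\Gamma\to\so,\qquad \rho(\gamma)=\bar X,$$
which is equivariant for conjugation by $\Lambda$. Set $\DD:=\{p^iq^j\st i,j\geq0\}$. The following proposition is the main step in the proof of Theorem \ref{thm:lengths}.

\begin{prop}\label{prop:transplant}
Let $f:\so\to\F_p$ be a nonzero linear map. For every primitive $\gamma\in\Gamma$ and every $d\in\DD$ there is $g\in\Isom(\Hy^n)$ such that $\delta=g\gamma^dg^{-1}$ is a primitive element of $\Gamma$ and $f(\rho(\delta))\neq0$.
\end{prop}

\begin{proof}
Let $G<\Isom(\Hy^n)$ be the group generated by $\Lambda$, $s_\pp$ and $s_\qq$. Its elements have entries in $\OO[(\varpi_\pp\varpi_\qq)^{-1}]$. So an element of $G$ which is congruent to $I$ in both $\GL_{n+1}(\Z_p)$ and $\GL_{n+1}(\Z_q)$ has entries in $\OO$, and belongs to $\Gamma$.

Both levels of $\gamma^d$ are finite and at least $1$. Conjugation by $\Lambda$ or by $s_\pp$ does not change the $\qq$-level, and conjugation by $\Lambda$ or by $s_\qq$ does not change the $\pp$-level. Applying Lemma \ref{lem:lowering} repeatedly, first at $\pp$ and then at $\qq$, we find $g\in G$ such that both levels of $\delta=g\gamma^dg^{-1}$ are equal to $1$. Then $\delta\in\Gamma$ and $\rho(\delta)\neq0$. By Lemma \ref{lem:irreducible}, after multiplying $g$ on the left by an element of $\Lambda$, we also have $f(\rho(\delta))\neq0$.

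It remains to show that $\delta$ is primitive. Suppose that $\delta=\eta^e$, where $\eta\in\Gamma$ and $e$ is a prime. The $p$-th power of an element of $\Gamma$ has $\pp$-level at least $2$, so $e\neq p$. In the same way $e\neq q$. We can thus choose integers $m_\nu$ with $em_\nu\equiv1\pmod{(pq)^\nu}$. Since $\eta^{(pq)^\nu}\equiv I$ modulo $(\pp\qq)^{\nu+1}$, the sequence $\delta^{m_\nu}=\eta^{em_\nu}$ converges to $\eta$ both $\pp$-adically and $\qq$-adically.

It follows that $\eta':=g^{-1}\eta g\in G$ is the limit, in both topologies, of the elements $\gamma^{dm_\nu}\in\Gamma$. By the first paragraph, $\eta'\in\Gamma$. As $(\eta')^e=\gamma^d$ and $\gamma$ is primitive, $\eta'$ is a power of $\gamma$ and $e$ divides $d$. This contradicts $d\in\DD$.
\end{proof}

In particular $\rho$ is nonzero. Its image is a $\Lambda$-invariant subspace of $\so$, so $\rho$ is surjective.

\subsection{Cutting along a hypersurface}
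We now make a specific choice of $f$. Consider the free product
$$P:=\langle\alpha,\beta\st\alpha^p=\beta^p=1\rangle$$
and the homomorphism $\varepsilon:P\to\F_p$ with $\varepsilon(\alpha)=\varepsilon(\beta)=1$.

\begin{prop}\label{prop:quotient}
There are a surjective homomorphism $\Phi:\Gamma\to P$ and a nonzero linear map $f:\so\to\F_p$ such that $\varepsilon\circ\Phi=f\circ\rho$.
\end{prop}

\begin{proof}
The reflection $r_1$ normalizes $\Gamma$, so it induces an orientation reversing isometry $\bar r$ of $M$. The fixed set of $\bar r$ is a disjoint union of closed embedded totally geodesic submanifolds. Let $\Sigma$ be the component containing the image of the hyperplane $H=\Hy^n\cap e_1^\perp$. It is a hypersurface, and with a base point on $H$ its fundamental group is the stabilizer $C$ of $H$ in $\Gamma$. An element of $C$ sends $e_1$ to $\pm e_1$ and is congruent to $I$ modulo $\pp$, so it fixes $e_1$. In particular $\Sigma$ is two-sided.

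For $w$ in the $n$-dimensional space $e_1^\perp\subset\F_p^{n+1}$, define $f_w(Y)=\langle Ye_1,w\rangle$ and $\chi_w=f_w\circ\rho$. Then $\chi_w$ vanishes on $C$, and
\begin{equation}\label{eq:odd}
\chi_w(r_1\gamma r_1)=-\chi_w(\gamma)\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
For $x\in e_1^\perp$ we have $f_w(x\wedge e_1)=a_1\langle x,w\rangle$, so $f_w\neq0$ if $w\neq0$. As $\rho$ is surjective, the $\chi_w$ form an $n$-dimensional space of homomorphisms $\Gamma\to\F_p$.

A homomorphism which vanishes on all loops in $M\ssm\Sigma$ factors through the fundamental group of the graph dual to $\Sigma$, which has a single edge. Such homomorphisms therefore form a space of dimension at most $1$. Since $n\geq2$, we can choose $w$ so that $\chi:=\chi_w$ is nontrivial on the fundamental group of some component of $M\ssm\Sigma$. We set $f=f_w$ and distinguish two cases.

\begin{description}
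\item[Case 1] $\Sigma$ is separating. Then $\Gamma=A*_CA'$, where $A$ and $A'$ are the fundamental groups of the two sides. The isometry $\bar r$ exchanges the sides, so by \eqref{eq:odd} $\chi$ is nontrivial on both $A$ and $A'$. Define $\Phi(\gamma)=\alpha^{\chi(\gamma)}$ for $\gamma\in A$ and $\Phi(\gamma)=\beta^{\chi(\gamma)}$ for $\gamma\in A'$. Both formulas are trivial on $C$, so they define a homomorphism on $\Gamma$.
\item[Case 2] $\Sigma$ is nonseparating. Then $\Gamma$ is an HNN extension of $A=\pi_1(M\ssm\Sigma)$ with stable letter $t$, and $\chi$ is nontrivial on $A$. Define $\Phi(\gamma)=\alpha^{\chi(\gamma)}$ for $\gamma\in A$ and $\Phi(t)=\beta\alpha^{\chi(t)-1}$. The two associated subgroups are conjugates of $C$, so they are mapped trivially and $\Phi$ is well defined.
\end{description}
In both cases the image of $\Phi$ contains $\alpha$ and $\beta$, and $\varepsilon\circ\Phi=\chi$.
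\end{proof}

\section{Admissible subgroups}\label{sec:groups}

We say that a finite index subgroup $U<P$ is \emph{admissible} if:
\begin{enumerate}[({A}1)]
\item every $x\in P$ with $\varepsilon(x)\neq0$ is conjugate to an element of $U$;
\item for every $x\in P$, the least $d\geq1$ with $x^d\in U$ belongs to $\DD$.
\end{enumerate}
Clearly $P$ is admissible. The next lemma is the step that we repeat infinitely many times.

\begin{lemma}\label{lem:step}
Let $U$ be an admissible subgroup of index $D$ in $P$. Then $U$ has at least $\max\{1,q^{D/3-1}\}$ subgroups of index $q$ which are admissible in $P$.
\end{lemma}

\begin{proof}
By the Kurosh subgroup theorem, $U=\langle x_1\rangle*\dots*\langle x_m\rangle$, where each $x_i$ either has infinite order or is conjugate to $\alpha$ or $\beta$. In the second case $x_i$ has order $p$ and $\varepsilon(x_i)\neq0$. The Euler characteristic of $U$ is $D(2/p-1)$, and it is at least $1-m$. Since $p\geq3$, we get
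$$m\geq1+D/3,$$
and in particular $m\geq2$. By (A1), $\varepsilon$ is nontrivial on $U$, so we can assume that $\varepsilon(x_1)\neq0$.

As $q\equiv1\pmod p$, there is $\zeta\in\F_q^*$ of order $p$. Given a nonzero vector $c=(c_1,\dots,c_m)\in\F_q^m$ with $c_1=0$, let $x_i$ act on $\F_q$ by
$$z\mapsto\zeta^{\varepsilon(x_i)}z+c_i.$$
If $\varepsilon(x_i)\neq0$, this map has a fixed point and has order $p$. So we obtain an action of $U$, in which each $x\in U$ acts as $z\mapsto\zeta^{\varepsilon(x)}z+c(x)$ for some $c(x)\in\F_q$. Choose integers $j_i$ such that $y_i:=x_ix_1^{j_i}$ lies in $\ker\varepsilon$. Then $y_i$ acts as the translation by $c_i$. Since $c\neq0$ and $q$ is prime, the action is transitive. The stabilizer $U_c$ of $0$ thus has index $q$ in $U$.

We check that $U_c$ is admissible. If $\varepsilon(x)\neq0$, then $x$ is conjugate to some $x'\in U$. The linear part of $x'$ is nontrivial, so $x'$ fixes a point of $\F_q$ and is conjugate into $U_c$. This proves (A1). For any $x\in P$, let $d\in\DD$ be minimal with $x^d\in U$. The least power of $x$ lying in $U_c$ is $x^{dd'}$, where $d'$ is the size of the orbit of $0$ under $x^d$. As $d'\in\{1,p,q\}$, this proves (A2).

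Finally, the map $x\mapsto c(x)$ restricts to a homomorphism $U\cap\ker\varepsilon\to\F_q$ with kernel $U_c\cap\ker\varepsilon$. So $U_c$ determines this homomorphism up to a scalar. Since $c(y_i)=c_i$, it also determines the vector $c$ up to a scalar. The number of subgroups we have found is therefore at least
$$\frac{q^{m-1}-1}{q-1}\geq q^{m-2}\geq\max\{1,q^{D/3-1}\}.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm:lengths}}

Let $M=\Hy^n/\Gamma$ be the manifold constructed in Section \ref{sec:base}, and let $\Phi$ and $f$ be as in Proposition \ref{prop:quotient}. For an admissible subgroup $U<P$, set
$$\Gamma_U:=\Phi^{-1}(U),\qquad M_U:=\Hy^n/\Gamma_U.$$
As $\Phi$ is surjective, $M_U$ is a cover of $M$ of degree $[P:U]$, and distinct subgroups $U$ give distinct subgroups $\Gamma_U$.

\subsection{An infinite tower}
We first compare the length sets.

\begin{lemma}\label{lem:equal}
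If $U$ is admissible, then $\PL(M_U)=\PL(M)$.
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma$ be primitive. By Proposition \ref{prop:transplant} with $d=1$, there is a primitive $\delta\in\Gamma$ with $\ell(\delta)=\ell(\gamma)$ and $\varepsilon(\Phi(\delta))=f(\rho(\delta))\neq0$. By (A1) and the surjectivity of $\Phi$, some $\Gamma$-conjugate of $\delta$ lies in $\Gamma_U$. It is primitive in $\Gamma$, hence in $\Gamma_U$. So $\ell(\gamma)\in\PL(M_U)$.

Conversely, a primitive element of $\Gamma_U$ is of the form $\gamma^d$, where $\gamma$ is primitive in $\Gamma$ and $d$ is the least positive integer with $\gamma^d\in\Gamma_U$. By (A2) we have $d\in\DD$. Proposition \ref{prop:transplant} then provides a primitive element of $\Gamma$ with the same translation length as $\gamma^d$. So $\ell(\gamma^d)\in\PL(M)$.
\end{proof}

By Lemma \ref{lem:step}, there is a chain of admissible subgroups $P=U_0>U_1>U_2>\dots$ with $[P:U_j]=q^j$. The manifolds $M_j:=M_{U_j}$ form the tower required in (i).

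\begin{rmk}
By \eqref{eq:odd}, for our choice of $f$ we can replace $g$ by $r_1g$ in Proposition \ref{prop:transplant}, and so assume that $g$ preserves the orientation. The proof of Lemma \ref{lem:equal} then shows that the primitive elements of $\Gamma$ and of $\Gamma_U$ meet the same conjugacy classes of $\Isom^+(\Hy^n)$. In particular, for $n=3$ the manifolds $M_U$ also have the same set of complex lengths.
\end{rmk}

\subsection{Exponentially many isometry classes}
Since $\Gamma$ is arithmetic, non-conjugate subgroups of $\Gamma$ can give isometric covers. We control this by using the fact that every $\Gamma_U$ contains $K:=\ker\Phi$.

\begin{lemma}\label{lem:isometries}
There is a constant $C$ such that, for every admissible $U$ of index $D$, there are at most $CD$ admissible subgroups $U'$ with $M_{U'}$ isometric to $M_U$.
\end{lemma}

\begin{proof}
The normal subgroup $K$ is nontrivial, because $\Gamma$ is torsion free and $P$ is not. The attracting fixed points of its nontrivial elements form a nonempty $\Gamma$-invariant subset of $\partial\Hy^n$, which is therefore dense. Choose $\kappa_0,\dots,\kappa_n\in K$ whose attracting fixed points are represented by linearly independent isotropic vectors $y_0,\dots,y_n$. An isometry commuting with all the $\kappa_i$ multiplies each $y_i$ by some $\lambda_i>0$. For $i\neq j$ we have $\langle y_i,y_j\rangle\neq0$, so $\lambda_i\lambda_j=1$. As there are at least three indices, all the $\lambda_i$ are equal to $1$. Hence an isometry $g$ is determined by the elements $g\kappa_ig^{-1}$.

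Consider the set
$$\mathcal X:=\{g\in\Isom(\Hy^n)\st gKg^{-1}\subset\Gamma\},$$
which is a union of cosets $\Gamma g$. Fix $o\in\Hy^n$. Each of these cosets contains an element $g$ with $d(go,o)\leq\diam(M)$, and for such $g$
$$d(g\kappa_ig^{-1}o,o)\leq d(\kappa_io,o)+2\diam(M).$$
Since $\Gamma$ is discrete, there are finitely many possibilities for the $g\kappa_ig^{-1}$, and so for $g$. Thus $\mathcal X=\Gamma g_1\cup\dots\cup\Gamma g_C$ for some $C$.

If $M_{U'}$ is isometric to $M_U$, then $\Gamma_{U'}=g\Gamma_Ug^{-1}$ for some $g\in\mathcal X$. So $\Gamma_{U'}$ is $\Gamma$-conjugate to one of the groups $g_i\Gamma_Ug_i^{-1}$. Comparing volumes, this group has index $D$ in $\Gamma$, so it has at most $D$ conjugates in $\Gamma$.
\end{proof}

Given a large $v$, choose $j$ with $q^{j+1}\vol(M)\leq v<q^{j+2}\vol(M)$. By Lemma \ref{lem:step}, $U_j$ contains at least $q^{q^j/3-1}$ admissible subgroups of index $q^{j+1}$ in $P$. The corresponding covers have volume $q^{j+1}\vol(M)$, and by Lemma \ref{lem:equal} they have primitive length set $\PL(M)$. By Lemma \ref{lem:isometries} they fall into at least
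$$C^{-1}q^{q^j/3-j-2}$$
isometry classes. As $q^j>v/(q^2\vol(M))$, this is at least $e^{cv}$ for some $c>0$ and all large $v$. This proves (ii) and completes the proof of Theorem \ref{thm:lengths}.

\section{Proof of Theorem \ref{thm:eigenvalues}}

\subsection{A bound on the diameter}
The point of the following estimate is that each eigenvalue appears only once in the sum, whatever its multiplicity.

\begin{thm}\label{thm:diameter}
For every $n\geq2$ there is a constant $C_n\geq0$ with the following property. Let $M$ be a closed Riemannian $n$-manifold with Ricci curvature at least $-(n-1)$, let $\sigma>\frac{n-1}{2}$, and let $\mu_1,\dots,\mu_m$ be the distinct eigenvalues of $M$ in $(0,\sigma^2)$. Then
$$\left(\sigma-\frac{n-1}{2}\right)\frac{\diam(M)}{2}\leq C_n+\sigma+\sum_{i=1}^m\left(\pi+\log\frac{\sigma^2}{\mu_i}\right).$$
\end{thm}

\begin{proof}
Let $V=\vol(M)$. For $x\in M$, let $R(x)$ be the radius for which the ball $B(x,R(x))$ has volume $V/2$. We have $d(x,y)\leq R(x)+R(y)$ for all $x$ and $y$, as otherwise slightly larger balls would be disjoint and of total volume larger than $V$. So we can fix $x$ with $R:=R(x)\geq\diam(M)/2$. It is enough to prove the inequality with $R$ in place of $\diam(M)/2$.

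Set $T:=R-1-m\pi/\sigma$. If $T\leq0$, then $\sigma R\leq\sigma+m\pi$ and we are done. Assume that $T>0$ and consider the even entire function
$$F(z):=\cos\left(T\sqrt{z^2-\sigma^2}\right)\prod_{i=1}^m\frac{\cos(\pi z/\sigma)-\cos(\pi\sqrt{\mu_i}/\sigma)}{1-\cos(\pi\sqrt{\mu_i}/\sigma)}.$$
It has the following properties.
\begin{itemize}
\item $F(0)=\cosh(T\sigma)$ and $F(\sqrt{\mu_i})=0$ for every $i$.
\item For real $z\geq\sigma$ we have $|F(z)|\leq\prod_i\sigma^2/\mu_i$. Indeed, the first factor is bounded by $1$, the numerators are bounded by $2$, and the $i$-th denominator is $2\sin^2(\pi\sqrt{\mu_i}/2\sigma)\geq2\mu_i/\sigma^2$.
\item $|F(z)|$ is bounded by a constant times $e^{(R-1)|\im z|}$. Indeed, $\sqrt{z^2-\sigma^2}$ is at distance at most $\sigma$ from $z$ or from $-z$, and $T+m\pi/\sigma=R-1$.
\end{itemize}

Let $A_1=B(x,1/2)$ and $A_2=M\ssm B(x,R)$, and let $f_i$ be the characteristic function of $A_i$ divided by its $L^2$ norm. The distance between $A_1$ and $A_2$ is at least $R-1/2$, so $(F(\sqrt\Delta)f_1,f_2)=0$ by Lemma \ref{lem:propagation}. We expand this inner product along the eigenspaces of $\Delta$. The constant functions contribute $F(0)\sqrt{\vol(A_1)\vol(A_2)}/V$, and the eigenvalues $\mu_i$ do not contribute. The eigenvalues in $[\sigma^2,\infty)$ are handled by the Cauchy--Schwarz inequality, and we obtain
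$$\cosh(T\sigma)\,\frac{\sqrt{\vol(A_1)\vol(A_2)}}{V}\leq\prod_{i=1}^m\frac{\sigma^2}{\mu_i}.$$
We have $\vol(A_2)=\vol(B(x,R))=V/2$. The Bishop--Gromov inequality gives $\vol(A_1)\geq c_ne^{-(n-1)R}\,V$ for some $c_n\in(0,1)$ depending only on $n$. Taking logarithms and using $\cosh t\geq e^t/2$, we get
$$T\sigma-\frac{n-1}{2}R\leq\frac12\log\frac{8}{c_n}+\sum_{i=1}^m\log\frac{\sigma^2}{\mu_i}.$$
Since $T\sigma=\sigma R-\sigma-m\pi$, this is the required inequality.
\end{proof}

\begin{rmk}
For $n=2$ the threshold $\frac{n-1}{2}$ cannot be lowered. Hide and Magee \cite{hm} constructed closed hyperbolic surfaces whose genus, and hence diameter, tends to infinity and whose first positive eigenvalue tends to $1/4$.
\end{rmk}

\subsection{Finiteness}
Let $E$ be as in Theorem \ref{thm:eigenvalues} and let $\mathcal M$ be the set of isometry classes of closed hyperbolic $n$-manifolds $M$ with $E(M)\subset E$. We apply Theorem \ref{thm:diameter} with $\sigma=n$. The terms of the sum are positive and the $\mu_i$ belong to the finite set $E\cap(0,n^2)$, so the diameters of the manifolds in $\mathcal M$ are uniformly bounded. By the Margulis lemma, their volumes are bounded below by a positive constant depending only on $n$. Theorem \ref{thm:cheeger} then shows that they have finitely many homeomorphism types and injectivity radius at least some $\epsilon>0$.

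If $n\geq3$, Mostow rigidity implies that $\mathcal M$ is finite.

If $n=2$, it is enough to consider the surfaces in $\mathcal M$ of a fixed genus $g$. Let $m$ be as in Theorem \ref{thm:bc}. The $\epsilon$-thick part of moduli space is compact and the $m$-th eigenvalue is a continuous function on it, so this eigenvalue is bounded. As $E$ has finitely many elements in each bounded interval, there are finitely many possibilities for the list of the first $m$ eigenvalues, counted with multiplicity. By Theorem \ref{thm:bc}, each list corresponds to finitely many surfaces, so $\mathcal M$ is finite.

The last assertion of Theorem \ref{thm:eigenvalues} follows by taking $E$ to be the common eigenvalue set of the family.

\end{document}
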